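\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\BIP}{\mathrm{BIP}}
\newcommand{\uq}{\underline{q}}
\newcommand{\oq}{\overline{q}}

\title{A short proof of replica symmetry for lower tails in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower tail of the number of copies of a graph $H$ in a random graph is governed by an entropy minimization problem over graphons. Zhao proved that the constant graphon is the unique minimizer when the deviation is small, and that for non-bipartite $H$ it is not a minimizer when the deviation is large.

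We give a short, elementary proof of these results. A single comparison of two quadratic bounds yields replica symmetry for triangles and for general $H$, at fixed edge density and in the sparse limit. It also improves Zhao's constants: $0.466\dots$ becomes $4/9$ for triangles, and for a graph with $m$ edges the count may be as small as $e^{-2\sqrt m/3}$ times its mean in the sparse limit.
\end{abstract}

\maketitle

\section{Background}\label{sec:background}

Let $H$ be a graph with $m\ge1$ edges. We are interested in the most likely way for the Erd\H{o}s--R\'enyi graph $\mathcal G(n,p)$ to contain a constant factor fewer copies of $H$ than expected. Work of Chatterjee and Varadhan~\cite{CV11}, Chatterjee and Dembo~\cite{CD16}, and Kozma and Samotij~\cite{KS23} turns this question into a variational problem, which is our subject.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. Functions that agree almost everywhere are identified. For bounded symmetric measurable $U\colon[0,1]^2\to\mathbb R$, let $\EE[U]$ be its integral, and let
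\[
t(H,U):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j)\prod_{i\in V(H)}dx_i .
\]
The two cost functions are
\[
I_p(x):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},\qquad h(x):=x\log x-x+1,
\]
with $0\log0=0$. For $0<p<1$, $0\le q\le p$ and $0\le r\le1$, the \emph{lower tail variational problem} and its \emph{sparse limit} are
\begin{align*}
\LT_p(H,q)&:=\inf\{\EE[I_p(W)]: W\text{ a graphon},\ t(H,W)\le q^m\},\\
\LT(H,r)&:=\inf\{\EE[h(W)]: W\text{ a graphon},\ t(H,W)\le r^m\}.
\end{align*}
The second arises from the first when $q=rp$ and $p\to0$. One speaks of \emph{replica symmetry} if the constant graphon ($q$ or $r$, respectively) is a minimizer, and of \emph{symmetry breaking} otherwise.

Zhao~\cite{Zha17} proved replica symmetry for $q/p$ near $1$, and symmetry breaking for non-bipartite $H$ and $q/p$ near $0$. He gave two different arguments for replica symmetry. For triangles he combined Goodman's inequality~\cite{Goo59}, a generalized H\"older inequality and a case analysis of a function of one variable, and reached $r>0.466\dots$ in the sparse limit. For general $H$ he obtained a minimizer by compactness, derived its Lagrange multiplier equation, deduced a pointwise lower bound on it, and then applied Jensen's inequality and a second one-variable analysis. Earlier, Chatterjee and Diaconis~\cite[Theorem~6.2]{CD13} had used an Euler--Lagrange equation to prove a related result for exponential random graphs with small parameters.

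Much more is now known about the sparse limit. Huang and Li~\cite{HL26} solved $\LT(K_3,r)$ completely, with a transition at $r=0.2096\dots$. This is far stronger than what we prove about that problem. Their proof uses certificates and a computer-assisted theorem of Kwan and Pham~\cite{KP26}. Kwan and Pham also showed, for strictly $2$-balanced $H$, that a constant minimizes $\EE[h(W)]+\lambda t(H,W)$ when $0<\lambda\le e/m$. This gives replica symmetry when $\log(1/r)\le er^{m-1}$, a range that is wider than our general one for small $m$ and narrower for large $m$. For triangles it is $r\ge0.502\dots$.

The work closest to ours is that of Chin~\cite{Chi26}, who proved that for non-bipartite $H$ the sparse problem has a single, first order transition. His key estimate combines the strong convexity of $h$ with an approximate Sidorenko inequality. The latter has error $c_H\|W-\EE[W]\|_2^3$, where $c_{K_3}=1$ and $c_H=2^m$ otherwise, and is proved by expanding around a constant (compare \cite{Lov11}) and separating the stars of $H$ from its other subgraphs. Inserting the trivial bound $|W-r|\le\max\{r,1-r\}$ into Chin's estimate recovers sparse replica symmetry for $r$ near $1$, and for triangles down to about $0.49$.

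We use the same outline of playing convexity against an expansion. The simplification is that for Zhao's theorems a \emph{quadratic} error is enough, and a quadratic error follows from an inequality between $m$ real numbers. The structure of $H$ then plays no role, except that for triangles we discard one square. We need no compactness, Lagrange multipliers, H\"older inequality or star expansion, and fixed $p$ is treated together with the sparse limit. For symmetry breaking we keep Zhao's two-block graphons and his scaling identity, and add an explicit passage to fixed $p$. No outside result beyond calculus is used in the proofs.

\medskip

The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:criterion} gives the criterion for replica symmetry, Section~\ref{sec:K3} treats triangles, and Section~\ref{sec:H} treats general graphs. Two questions are raised in Section~\ref{sec:open}.

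\section{Results}\label{sec:results}

\subsection{Triangle density}

Call $(a,b,\rho)$ a \emph{tie} if $0<a<\rho<1$, $0\le b\le1$, and
\begin{equation}\label{eq:tie}
\tfrac14a^3+\tfrac34ab^2=\rho^3,\qquad \tfrac12h(a)+\tfrac12h(b)=h(\rho).
\end{equation}
Let $r_1$ be the supremum of $\rho$ over all ties. This is the definition of the constant $0.209\dots$ in \cite{Zha17}.

\begin{theorem}\label{thm:K3}
Let $\oq(p)=(4/9)^{1-p}p$. If $\oq(p)\le q\le p$, then $W\equiv q$ is the unique minimizer of $\LT_p(K_3,q)$.

There is a function $\uq$ on $(0,1)$, with $0<\uq\le\oq$ and $\lim_{p\to0}\uq(p)/p=r_1$, such that $W\equiv q$ is not a minimizer of $\LT_p(K_3,q)$ if $0\le q<\uq(p)$.
\end{theorem}

This contains \cite[Theorem~2.1]{Zha17}, in which the upper curve has slope $0.466\dots$ at the origin: simply replace $4/9=0.444\dots$ by that larger number. Remark~\ref{rem:region} shows that our argument also covers the whole replica symmetric region in Zhao's lower tail phase diagram.

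\subsection{General subgraph density}

Put $\rho_m:=\exp\bigl(-2/(3\sqrt m)\bigr)$.

\begin{theorem}\label{thm:H}
Let $H$ be a graph with $m\ge1$ edges, and let $0<p<1$. If $\rho_m^{1-p}p\le q\le p$, then $W\equiv q$ is the unique minimizer of $\LT_p(H,q)$.

If $H$ is not bipartite and $0\le q<0.186\,p(1-p)$, then $W\equiv q$ is not a minimizer of $\LT_p(H,q)$.
\end{theorem}

The two boundary curves have slopes $\rho_m<1$ and $0.186>0$ at the origin, so this is \cite[Theorem~2.2]{Zha17} with explicit curves.

\subsection{Sparse limit}

\begin{theorem}\label{thm:sparse}
Let $H$ be a graph with $m\ge1$ edges. Suppose that $\rho_m\le r\le1$, or that $H=K_3$ and $4/9\le r\le1$. Then every graphon $W$ with $t(H,W)\le r^m$ satisfies
\[
\EE[h(W)]\ge h(r)+\tfrac1{100}\EE[(W-r)^2].
\]
In particular, $W\equiv r$ is the unique minimizer of $\LT(H,r)$.

The graphon $W\equiv r$ is not a minimizer if $H$ is non-bipartite and $0\le r<0.186$, or if $H=K_3$ and $0\le r<r_1$.
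\end{theorem}

This contains \cite[Theorems~2.6 and~2.7]{Zha17}. The passage from there to tail probabilities \cite[Corollary~2.8]{Zha17} is unchanged, and we do not repeat it. The number $\rho_m$ is below every threshold tabulated by Zhao; Table~\ref{tab:rho} shows a sample. Stability in cut norm was obtained by Chin~\cite[Section~4]{Chi25} by refining Zhao's argument. Here stability in $L^2$ comes with the proof.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
$m$ & 3 & 4 & 5 & 10 & 20 & 100\\
\midrule
\cite[Table~1]{Zha17} & 0.686 & 0.735 & 0.770 & 0.855 & 0.911 & 0.973\\
$\rho_m$, rounded up & 0.681 & 0.717 & 0.743 & 0.810 & 0.862 & 0.936\\
\bottomrule
\end{tabular}
\medskip
\caption{Values of $r$ above which $\LT(H,r)$ is shown to be replica symmetric for all graphs with $m$ edges.}
\label{tab:rho}
\end{table}

\section{A quadratic criterion for replica symmetry}\label{sec:criterion}

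To treat both problems at once, let $J$ denote either $I_p$ or $h$. When $J=h$, set $p=1$ and write $q$ for $r$. In both cases $J'(p)=0$, the function $J$ is increasing on $[p,1]$, and $J''(x)\ge1/x$ on $(0,p]$. For $0<q\le p$, put
\[
L:=-J'(q)\ge0 .
\]
The first lemma is a form of the classical estimate that leads from Bennett's inequality to Bernstein's.

\begin{lemma}\label{lem:entropy}
Let $0<\rho\le q/p\le1$ and $\kappa=3\rho/(2+4\rho)$. Then
\begin{equation}\label{eq:entropy}
J(q+qu)\ge J(q)+q(\kappa u^2-Lu)\qquad\text{for }-1\le u\le p/q-1 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, assume that $u>-1$. Taylor's formula and $u\le1/\rho-1$ give
\[
J(q+qu)-J(q)+qLu=q^2u^2\int_0^1(1-s)J''(q+squ)\,ds\ge qu^2\int_0^1\frac{(1-s)\,ds}{1+s(1/\rho-1)} .
\]
The probability density $2(1-s)$ on $[0,1]$ has mean $1/3$. By Jensen's inequality, the last integral is at least $\frac12\bigl(1+\frac13(1/\rho-1)\bigr)^{-1}=\kappa$.
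\end{proof}

\begin{proposition}\label{prop:criterion}
Let $0<\rho<1$ and $C\ge0$. Suppose that
\begin{equation}\label{eq:count}
t(H,1+U)\ge1+m\,\EE[U]-mC\,\EE[U^2]
\end{equation}
for every symmetric measurable $U\colon[0,1]^2\to[-1,1/\rho-1]$, and that
\[
\varepsilon:=\frac{3\rho}{2+4\rho}-C\log\frac1\rho>0 .
\]
Then the constant graphon is the unique minimizer of $\LT_p(H,q)$ for $\rho^{1-p}p\le q\le p$, and of $\LT(H,r)$ for $\rho\le r\le1$. In the latter case, $t(H,W)\le r^m$ implies $\EE[h(W)]\ge h(r)+\varepsilon\,\EE[(W-r)^2]$.
\end{proposition}

\begin{proof}
In both problems $q/p\ge\rho$ and $L\le\log(1/\rho)$. Indeed, $L=\log(1/q)$ for $J=h$, while for $J=I_p$,
\[
L=\int_q^p\frac{dx}{x(1-x)}\le\frac{\log(p/q)}{1-p}.
\]
Let $t(H,W)\le q^m$, and define $U$ by $\min\{W,p\}=q+qU$. Then $t(H,1+U)\le1$, so \eqref{eq:count} gives $\EE[U]\le C\,\EE[U^2]$. By Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:main}
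\EE[J(W)]\ge\EE[J(q+qU)]\ge J(q)+q\bigl(\kappa\,\EE[U^2]-L\,\EE[U]\bigr)\ge J(q)+q(\kappa-CL)\,\EE[U^2],
\end{equation}
and $\kappa-CL\ge\varepsilon>0$. The first inequality is strict unless $W\le p$ almost everywhere. Hence $\EE[J(W)]\le J(q)$ forces $W\le p$ and $U\equiv0$, that is, $W\equiv q$. For the last assertion, note that $qU^2=(W-r)^2/r\ge(W-r)^2$ when $J=h$.
\end{proof}

\section{Triangle lower tails}\label{sec:K3}

\subsection{Replica symmetry phase}

Take $\rho=4/9$, so that $|U|\le5/4$ in \eqref{eq:count}. Multiplying out,
\[
t(K_3,1+U)=1+3\,\EE[U]+3\int_0^1\Bigl(\int_0^1U(x,y)\,dy\Bigr)^2dx+t(K_3,U).
\]
The third term is nonnegative, as in Goodman's argument~\cite{Goo59}. The inequality $|abc|\le\frac13(|a|^3+|b|^3+|c|^3)$ shows that the last term is at least $-\EE[|U|^3]\ge-\frac54\EE[U^2]$. So \eqref{eq:count} holds with $C=5/12$, and
\[
\varepsilon=\frac6{17}-\frac5{12}\log\frac94>0.35-0.34=\frac1{100}.
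\]
Proposition~\ref{prop:criterion} now gives the replica symmetry statements for $K_3$ in Theorems~\ref{thm:K3} and~\ref{thm:sparse}.

\begin{remark}\label{rem:region}
This remark is not needed for the theorems. Zhao's phase diagram is drawn from the sufficient condition \cite[Proposition~4.2]{Zha17}, which in our notation reads
\begin{equation}\label{eq:zhao}
I_p(q+qu)\ge I_p(q)+\tfrac12qL\bigl(\max\{1-u,0\}^2-1\bigr)\qquad\text{for }-1\le u\le p/q-1 .
\end{equation}
The argument above applies whenever this holds and $0<q<p$. First, \eqref{eq:zhao} forces $p/q\le9/4$. Otherwise, taking $u=p/q-1$ gives the contradiction
\[
0\ge I_p(q)-\frac{qL}2=\int_q^p\frac{x-3q/2}{x(1-x)}\,dx\ge\int_q^p\frac{x-3q/2}{x(1-3q/2)}\,dx=\frac{q\bigl(\frac pq-1-\frac32\log\frac pq\bigr)}{1-3q/2}>0 .
\]
Second, $\frac12(\max\{1-u,0\}^2-1)\ge\frac{12}{25}u^2-u$ on $[-1,\frac54]$. Thus \eqref{eq:entropy} holds with $\kappa=\frac{12}{25}L>\frac5{12}L$, and \eqref{eq:main} shows that $W\equiv q$ is the unique minimizer.
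\end{remark}

\subsection{Symmetry breaking phase}

One competitor that matches the constant graphon can be scaled down to beat it at all smaller parameters. For the sparse problem this observation is from \cite[Section~4.2]{Zha17}; see also \cite{Chi26}.

\begin{lemma}\label{lem:scale}
Let $0<\rho<1$, and let $V\not\equiv\rho$ be a graphon with $t(H,V)\le\rho^m$ and $\EE[h(V)]\le h(\rho)$. Then $d:=\EE[V]-\rho$ is positive, and
\[
\LT(H,r)<h(r)\quad\text{for }0<r<\rho,\qquad \LT_p(H,q)<I_p(q)\quad\text{for }0<q<\rho\,p(1-p)^{\rho/d}.
\]
\end{lemma}

\begin{proof}
Strict convexity gives $0\ge\EE[h(V)]-h(\rho)>d\log\rho$, so $d>0$. For $0<s<1$ we have $t(H,sV)\le(s\rho)^m$, and the identity $h(sx)=sh(x)+xs\log s+1-s$ yields
\[
\EE[h(sV)]-h(s\rho)\le ds\log s<0 .
\]
This is the first claim.

For the second, let $q=ps\rho$, so that $t(H,psV)\le q^m$. On $[0,p]$, the function $g(x)=I_p(x)-ph(x/p)$ has derivative $\log\frac{1-p}{1-x}\in[\log(1-p),0]$. Hence $g(x)-g(q)\le-q\log(1-p)$ on this interval, and
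\[
\EE[I_p(psV)]-I_p(q)\le ps\bigl(d\log s-\rho\log(1-p)\bigr).
\]
The right side is negative when $s<(1-p)^{\rho/d}$.
\end{proof}

Split $[0,1]$ into two halves, and let $\BIP_{a,b}$ equal $a$ on pairs from the same half and $b$ on all other pairs. Its triangle density and its cost $\EE[h(\BIP_{a,b})]$ are the two left sides in \eqref{eq:tie}. So Lemma~\ref{lem:scale} applies to $V=\BIP_{a,b}$ for every tie $(a,b,\rho)$. This gives symmetry breaking for $0<r<r_1$, and for $0<q<\uq(p)$, where
\[
\uq(p):=\sup_{\text{ties}}\ \rho\,p(1-p)^{2\rho/(a+b-2\rho)} .
\]
We have $0<\uq(p)/p\le r_1$, and $\liminf_{p\to0}\uq(p)/p\ge\rho$ for each tie. Therefore $\uq(p)/p\to r_1$. Also $\uq\le\oq$, since no $q$ lies in both phases. At $q=0$, the graphon $\BIP_{0,p}$ has triangle density zero and half the cost of the zero graphon; the same is true of $\BIP_{0,1}$ at $r=0$. This finishes the proof of Theorem~\ref{thm:K3} and of the triangle statements in Theorem~\ref{thm:sparse}.

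For a numerical instance, $V=\BIP_{a,b}$ satisfies the hypotheses of Lemma~\ref{lem:scale} when $(a,b,\rho)=(0.019,\,0.8,\,0.209)$, since $a^3+3ab^2<0.0365<4\rho^3$ and $h(a)+h(b)<0.9274<2h(\rho)$.

\section{General subgraph lower tails}\label{sec:H}

\subsection{Replica symmetry}

If one does not care about constants, there is almost nothing left to do. Take $\rho\ge1/2$, so that $|U|\le1$, and multiply out $t(H,1+U)$. Each term containing at least two factors of $U$ is at least $-\EE[U^2]$, by $|ab|\le\frac12(a^2+b^2)$ applied to two of them. So \eqref{eq:count} holds with $C=2^m/m$, and $\varepsilon>0$ once $\rho$ is close enough to $1$. This already proves the replica symmetry statements of \cite[Theorems~2.2 and~2.7]{Zha17}.

The value $\rho_m$ comes from the following inequality.

\begin{lemma}\label{lem:product}
For all real $u_1,\dots,u_m\ge-1$,
\[
\prod_{i=1}^m(1+u_i)\ge1+\sum_{i=1}^mu_i-\sqrt{m/3}\,\sum_{i=1}^mu_i^2 .
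\]
\end{lemma}

\begin{proof}
This is clear if every $u_i$ is nonnegative. By symmetry and continuity, assume that $u_1=\min_iu_i\in(-1,0)$. For $u\ge u_1$,
\[
u-\log(1+u)=\int_0^u\frac{s\,ds}{1+s}\le\frac{u^2}{2(1+u_1)} .
\]
Put $b^2=\sum_{j\ge2}u_j^2$ with $b\ge0$. Using $e^x\ge1+x$ and then the last display,
\[
\prod_{i=1}^m(1+u_i)\ge(1+u_1)\Bigl(1+\sum_{j\ge2}\log(1+u_j)\Bigr)\ge1+\sum_{i=1}^mu_i+u_1\sum_{j\ge2}u_j-\frac{b^2}2 .
\]
Finally, by the Cauchy--Schwarz inequality (twice) and the AM--GM inequality,
\[
\frac{b^2}2-u_1\sum_{j\ge2}u_j\le b\Bigl(\frac b2+\sqrt{m-1}\,|u_1|\Bigr)\le\sqrt m\;b\sqrt{\frac{b^2}4+u_1^2}\le\sqrt{m/3}\,(b^2+u_1^2).\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:product} to the $m$ numbers $U(x_i,x_j)$, $ij\in E(H)$, and integrate. This gives \eqref{eq:count} with $C=\sqrt{m/3}$. For $m\ge2$ we have $\rho_m>e^{-1/2}>4/7$, so with $\rho=\rho_m$,
\[
\varepsilon\ge\frac25-\frac2{3\sqrt3}>\frac1{100}.
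\]
For $m=1$, inequality \eqref{eq:count} holds with $C=0$, and $\varepsilon>3/8$ because $\rho_1>1/2$. Proposition~\ref{prop:criterion} gives the remaining replica symmetry statements in Theorems~\ref{thm:H} and~\ref{thm:sparse}.

\subsection{Symmetry breaking}

Let $H$ be non-bipartite. As in \cite{Zha17}, take $V=\BIP_{0,1}$, for which $t(H,V)=0$ and $\EE[h(V)]=\frac12<h(0.186)$. Lemma~\ref{lem:scale} applies with $\rho=0.186$ and $d=0.314$. Since $\rho/d<1$, there is symmetry breaking for $0<r<0.186$ and for $0<q<0.186\,p(1-p)$. The cases $q=0$ and $r=0$ are settled by $\BIP_{0,p}$ and $\BIP_{0,1}$, as for triangles. The proofs of Theorems~\ref{thm:H} and~\ref{thm:sparse} are complete.

\section{Open problems}\label{sec:open}

\begin{itemize}
\item \textbf{Dependence on the number of edges.} Let $\eta_m$ be the largest number such that $\LT(H,r)$ is replica symmetric for all $r>1-\eta_m$ and all $H$ with at most $m$ edges. Theorem~\ref{thm:sparse} gives $\eta_m=\Omega(m^{-1/2})$. The balanced complete $(k-1)$-partite graphon has $K_k$-density zero and cost $1/(k-1)$, while $h(r)\ge(1-r)^2/2$. Hence $\eta_m=O(m^{-1/4})$. What is the true order?
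\item \textbf{The sharp triangle threshold.} Is there a short proof of the theorem of Huang and Li~\cite{HL26} that $\LT(K_3,r)$ is replica symmetric for all $r\ge r_1$? Where is the boundary for fixed $p$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CD16}
S.~Chatterjee and A.~Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{CD13}
S.~Chatterjee and P.~Diaconis, Estimating and understanding exponential random graph models, \emph{Ann. Statist.} 41 (2013), 2428--2461.

\bibitem{CV11}
S.~Chatterjee and S.~R.~S. Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.} 32 (2011), 1000--1017.

\bibitem{Chi25}
B.~Chin, Structure of lower tails in sparse random graphs, \emph{Random Structures Algorithms} (2025), arXiv:2312.12673.

\bibitem{Chi26}
B.~Chin, A first order phase transition for lower tails in sparse random graphs, arXiv:2610.27457 (2026).

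\bibitem{Goo59}
A.~W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{HL26}
D.~Huang and S.~Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879 (2026).

\bibitem{KS23}
G.~Kozma and W.~Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023), 665--698.

\bibitem{KP26}
M.~Kwan and H.~T. Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233 (2026).

\bibitem{Lov11}
L.~Lov\'asz, Subgraph densities in signed graphons and the local Simonovits--Sidorenko conjecture, \emph{Electron. J. Combin.} 18 (2011), Paper 127.

\bibitem{Zha17}
Y.~Zhao, On the lower tail variational problem for random graphs, \emph{Combin. Probab. Comput.} 26 (2017), 301--320. Statement numbers refer to arXiv:1502.00867.

\end{thebibliography}

\end{document}
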